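\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
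\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\smin}{s_{\mathrm{m}}}
\newcommand{\smax}{s_{\mathrm{M}}}

\title[Lifted quantum Markov processes and Taylor's formula]
{Convergence of lifted quantum Markov processes through Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convergence theorem of Li and Lu (2025) for
second-order lifts of quantum Markov semigroups and, more generally, of
symmetric contraction semigroups on a Hilbert space. We show that the underlying
flow Poincar\'e inequality is a sum of scalar inequalities of Landau type, one
for each eigenvector of the collapsed generator, and each of these is an instance
of Taylor's formula. The argument uses no divergence lemma, modified norm, or
resolvent estimate. It works under the original hypotheses, for every damping
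parameter and every observation period, and its constants are explicit and do
not grow with the period.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups (QMS) describe the dissipative evolution of open
quantum systems. When they are used to prepare a state, their speed of
convergence governs the cost of the algorithm. In the classical setting, a
reversible dynamics can often be accelerated by \emph{lifting} it to a
non-reversible one on a larger space. This was found for Markov chains in
\cite{DHN00,CLP99}, and was formulated for diffusions by Eberle and L\"orler
\cite{EL24a} through the notion of a second-order lift.

Li and Lu \cite{LL25} extended this theory to QMS and to contraction semigroups
on a Hilbert space. They consider a lift $\cL_\gamma=\cL_A+\gamma\cL_S$ of a
symmetric generator $\cL_O$ with spectral gap $\lambda_O$. If the nonzero
spectrum of $\cL_S$ is of order one and $\gamma$ is chosen well, their bounds on
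the $L^2$ convergence rate read
\begin{equation}\label{eq:intro}
 \Omega\bigg(\frac{\sqrt{\lambda_O}}{1+K_1+K_2\lambda_O^{-1/2}}\bigg)
 \le \nu(\cL_\gamma)\le \mathcal{O}\big(\sqrt{\lambda_O}\big)\,,
\end{equation}
with $K_1,K_2$ as in \eqref{eq:K12} below. The upper bound is a test vector
argument. The lower bound is the main theorem, and it rests on a \emph{flow
Poincar\'e inequality}: along a trajectory, the squared norm integrated over a
period $[0,T]$ is controlled by the dissipation over that period.

In \cite{LL25}, this inequality is proved by duality from a \emph{divergence
lemma}, which solves a space-time equation with Dirichlet conditions in time and
four a priori bounds. The solution is built separately on five subspaces, and two
of the cases rely on computations from \cite{EL24b}. Shorter arguments for related
decay estimates have since appeared \cite{FLL26,EL26}; they replace the
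divergence lemma by a modified norm or by a Gearhart--Pr\"uss theorem. One may
therefore ask: \emph{can the flow Poincar\'e inequality be read off the evolution
equation directly?} We show that it can.

\subsection{Contribution and Outline}
This work has two contributions.

\smallskip
\noindent (1) We give an elementary proof of the flow Poincar\'e inequality, and
hence of the lower bound, in the full generality of \cite{LL25}. Let $u_k(t)$ be
the coefficient of a trajectory along an eigenvector of $-\cL_O$ with eigenvalue
$\mu_k^2$. These are the coordinates that the dissipation does not see. The
lifting structure attaches to each $u_k$ a current $j_k$, and the hypotheses of
the theorem, written in coordinates, say that the dissipation controls
\[
 \mu_k j_k\,,\qquad j_k'-u_k\,,\qquad \mu_k^{-1}u_k'
\]
in $\ell^2$. Up to a controlled error, $u_k$ is thus the first derivative of a
function whose zeroth and second derivatives are under control. This is the
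situation of Landau's inequality \cite{Lan13}. Taylor's formula with step $h$
gives, in $L^2(0,T)$,
\[
 \norm{u_k}\le\sqrt2\,\Big(\frac2h\norm{j_k}+\norm{j_k'-u_k}
 +\frac h2\norm{u_k'}\Big)\,.
\]
We take $h=\min\{2/\mu_k,T/2\}$ and sum over $k$. The complete argument occupies
Section~\ref{sec:flow}. The quantum statements are in Section~\ref{sec:quantum}
and the abstract ones in Section~\ref{sec:framework}, where we also prove the
upper bound, so that all of \eqref{eq:intro} is covered.

\smallskip
\noindent (2) The proof gives slightly more than \cite{LL25}. The quantity
$T+\lambda_O^{-1/2}$ in their constants is replaced by $\lambda_O^{-1/2}$, so the
rate does not deteriorate for long periods (Remark~\ref{rem:compare}). In
Section~\ref{sec:ext}, which the main proof does not use, we remove the
assumption of discrete spectrum and explain the relation to the divergence
equation.

\subsection{Other related works}
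The space-time approach to hypocoercivity is due to Albritton et al.\
\cite{AAMN24}, and Cao, Lu and Wang \cite{CLW23} used it to obtain sharp rates
for Langevin dynamics. It was developed in \cite{BS25,EL24a,EL24b,BLW24} and
adapted to Lindbladians in \cite{LL24}. Flow Poincar\'e inequalities were
introduced by Eberle et al.\ \cite{EGHLM25}. Dubail \cite{Dub26} recently proved
a version in discrete time, again through a divergence lemma. Our passage from
the flow inequality to exponential decay is the usual one in this literature.

The closest works are the two that already avoid the divergence lemma. Fan, Li
and Lu \cite{FLL26} obtain the sharp rate for Langevin dynamics by the modified
$L^2$ method of H\'erau \cite{Her06} and Dolbeault, Mouhot and Schmeiser
\cite{DMS15}. They bound a corrector and its compositions with the generator, add
a small multiple of its quadratic form to the energy, prove that the new energy
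is equivalent to the old one, and choose the multiple so that the cross terms in
the dissipation are absorbed. Our currents $j_k$ are the coordinates of their
unshifted corrector, and Lemma~\ref{lem:moments} is the counterpart of their
first step. Taylor's formula and the triangle inequality replace the other three
steps. Eberle and L\"orler \cite{EL26} bound the singular value gap of the
generator, in a framework that goes beyond second-order lifts. To obtain decay of
the semigroup itself, they pass to the two-point motion and apply Wei's
quantitative Gearhart--Pr\"uss theorem \cite{Wei21}. We need neither step. Both
methods produce a decay estimate with a fixed prefactor larger than one, which
carries no information at short times. The theorem of \cite{LL25} is stronger in
this respect: it holds for all $T>0$, and so gives a strict contraction at every
positive time. Our proof treats all $T$ at once.

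The ingredients are classical. Moment equations are a standard way to estimate
the undamped part of a kinetic solution \cite{Guo04}, and mode-by-mode
hypocoercive estimates appear, for example, in \cite{BDMMS20}.
Lemma~\ref{lem:landau} is Landau's argument with an error term, and its sum over
the modes is a form of the intermediate derivative theorem
\cite[Chapter~1]{LM72}. The time scale $1/\mu_k$ already occurs in the cutoffs of
\cite{EL24b}. What is new, to our knowledge, is the observation that this
interpolation alone proves the flow Poincar\'e inequality.

\section{Lifted quantum Markov semigroups}\label{sec:quantum}

We begin with matrix algebras, where no questions of domain arise. We state the
two bounds and reduce them to the results of Section~\ref{sec:hilbert}.

\subsection{Second-order lifts of quantum dynamics}
Let $\cM$ be a finite-dimensional von Neumann algebra with a full-rank state
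$\sigma$. We equip it with the KMS inner product
$\ip XY=\tr(\sigma^{1/2}X^*\sigma^{1/2}Y)$, and write $\norm{\cdot}$ and $\star$
for the corresponding norm and adjoint. Let
\[
 \cL_\gamma=\cL_A+\gamma\cL_S\,,\qquad\gamma>0\,,
\]
be a family of QMS generators, so that the maps $e^{t\cL_\gamma}$ are unital and
completely positive. Denote by $E_S$ and $E_\cF$ the orthogonal projections onto
$\ker\cL_S$ and $\ker\cL_\gamma$; these are the conditional expectations of
\cite{LL25}. We assume the following.

\begin{condition}\label{cond:1}
$\cL_S^\star=\cL_S$ and $\cL_A^\star=-\cL_A$.
\end{condition}
\begin{condition}\label{cond:2}
$\dim\ker\cL_S>\dim\ker\cL_\gamma$.
\end{condition}
\begin{condition}\label{cond:3}
$E_S\cL_AE_S=0$.
\end{condition}

The maps $e^{t\cL_S}=\lim_{\gamma\to\infty}e^{(t/\gamma)\cL_\gamma}$ are unital
and completely positive, hence bounded uniformly in $t\ge0$. Therefore
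$\cL_S\le0$. With the inverse taken on $(\ker\cL_S)^\perp$, the collapsed
generator is
\begin{equation}\label{eq:LO}
 \cL_O:=-(\cL_AE_S)^\star(-\cL_S)^{-1}\cL_AE_S\qquad\text{on }\ker\cL_S\,.
\end{equation}
The definition of a lift in \cite{LL25} also asks that $\cL_O$ generate a QMS,
which we shall not need. Let $\lambda_S$ and $\lambda_O$ be the smallest nonzero
eigenvalues of $-\cL_S$ and $-\cL_O$, and put $\cE_S(X)=-\ip X{\cL_SX}$ and
$\cE_O(Y)=-\ip Y{\cL_OY}$.

\subsection{Upper and lower bounds of the convergence rate}
We are interested in estimates
\begin{equation}\label{eq:qdecay}
 \norm{e^{t\cL_\gamma}X}\le Ce^{-\nu t}\norm X
 \qquad\text{for all $t\ge0$ and all $X$ with $E_\cF X=0$}\,,
\end{equation}
where $C\ge1$ and $\nu>0$. The relaxation time $t_{\rm rel}$ is the first time at
which the norm of the semigroup on the orthogonal complement of its equilibria is
at most $e^{-1}$. The next two results are \cite[Theorems~2.16 and~2.17]{LL25},
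with explicit constants.

\begin{theorem}[Upper bound]\label{thm:qupper}
Assume Conditions~\ref{cond:1}--\ref{cond:3}, and let $\smin$ be the minimum of
$\ip V{(-\cL_S)^{-1}V}$ over unit vectors $V\in\ran(\cL_AE_S)$. If
\eqref{eq:qdecay} holds, then
\begin{equation}\label{eq:upper}
 \nu\le(1+\log C)\sqrt{\lambda_O/\smin}\,,\qquad
 t_{\rm rel}\ge(1-e^{-1})\sqrt{\smin/\lambda_O}\,.
\end{equation}
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:qlower}
Assume Conditions~\ref{cond:1}--\ref{cond:3}, and let $K_1,K_2\ge0$
satisfy\footnote{The adjoint in \eqref{eq:K12} is printed as $\cL_A^\dag$ in
\cite{LL25}, but the proof there uses the KMS adjoint. The two agree when
$\cL_A=i[H,\cdot]$ with $[H,\sigma]=0$.}
\begin{equation}\label{eq:K12}
 \norm{(\id-E_S)\cL_A^\star(-\cL_S)^{-1}\cL_AY}
 \le K_1\norm{\cL_OY}+K_2\sqrt{\cE_O(Y)}\,,\qquad Y\in\ker\cL_S\,.
\end{equation}
Set $M=1+\lambda_S^{-1}+\lambda_S^{-1/2}(K_1+K_2\lambda_O^{-1/2})$. Then, for
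every $\gamma>0$, \eqref{eq:qdecay} holds with
\[
 C=\sqrt e\,,\qquad \nu=\frac{\gamma}{4\gamma^2/\lambda_O+5M^2}\,.
\]
In particular, $\gamma=M\sqrt{5\lambda_O}/2$ gives
$\nu\ge\sqrt{\lambda_O}/(9M)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:qupper} and~\ref{thm:qlower}]
We check the assumptions of Section~\ref{sec:framework} for $\cH=\cM$,
$\cH_O=\ker\cL_S$ and $\sS=(-\cL_S)^{-1}$, so that $\smax=\lambda_S^{-1}$.
Assumption~\ref{ass:1} and all requirements on domains and density are automatic.
Since $\re\ip X{\cL_\gamma X}=-\gamma\cE_S(X)$, the semigroup is contractive and
$\ker\cL_\gamma=\ker\cL_S\cap\ker\cL_A$, which is $\ker\cL_O$ by \eqref{eq:LO}.
Condition~\ref{cond:3} and \eqref{eq:LO} say that $\cL_A$ and $\cL_\gamma$ are
lifts of $\cL_O$. Together with Condition~\ref{cond:1}, this gives
Assumption~\ref{ass:2}, and Theorem~\ref{thm:qupper} follows from
Theorem~\ref{thm:upper}.

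The left-hand sides of \eqref{C0} and \eqref{C2} are both equal to
\[
 \big|\ip{(-\cL_S)^{1/2}X}{(-\cL_S)^{-1/2}\cL_AY}\big|
 \le\sqrt{\cE_S(X)\cE_O(Y)}\,,
\]
so we may take $K_0=K_3=1$. Moreover, \eqref{C1} follows from \eqref{eq:K12} by
the Cauchy--Schwarz inequality. Now apply Theorem~\ref{thm:lower} with
$T=4/\sqrt{\lambda_O}$, for which $C_0=4/\lambda_O$ and
$C_1(T)=4M^2+\lambda_S^{-1}\le5M^2$.
\end{proof}

\section{Lifted semigroups in Hilbert spaces}\label{sec:hilbert}

Let $P_t$ be a contraction $C_0$-semigroup with generator $\sL$ on a Hilbert
space $\cH$, whose inner product is linear in the second argument, and let
$\cF=\ker\sL$. For $x_0\in\dom(\sL)$, the trajectory $x_t=P_tx_0$ stays in
$\dom(\sL)$, is continuously differentiable, and solves $x_t'=\sL x_t$
\cite[Chapter~II]{EN00}. For $f\in\cF$ we have
$\norm{P_t^*f-f}^2\le2\norm f^2-2\re\ip f{P_tf}=0$. Hence $\cF^\perp$ is
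invariant under $P_t$ and contains $\ran(\sL)$.

\subsection{General framework and convergence rates}\label{sec:framework}
We recall the setting of \cite[Section~3]{LL25}, keeping its labels and leaving
out a few requirements that we do not use. Let $\cH_O\subset\cH$ be a closed
subspace with orthogonal projection $\sP$. Let $\sL_O\le0$ be a nonzero
self-adjoint operator on $\cH_O$, and write $\cE_O(y)=-\ip y{\sL_Oy}$.

\begin{assumption}[Coercivity]\label{ass:1}
The operator $-\sL_O$ has purely discrete spectrum and spectral gap
$\lambda_O>0$.
\end{assumption}

\begin{definition}[Lifting]\label{def:lift}
A dissipative operator $\mathsf K$ on $\cH$ is a \emph{lift} of $\sL_O$ if
$\dom(\sL_O)\subset\dom(\mathsf K)$ and there is a bounded positive operator
$\sS$ on $\cH_O^\perp$ such that, for $x\in\dom(\mathsf K)\cap\cH_O$ and
$y\in\dom(\sL_O)$,
\begin{gather}
 \mathsf Kx\in\cH_O^\perp\,,\tag{L1}\label{L1}\\
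 \ip{\mathsf Kx}{\sS\mathsf Ky}=-\ip x{\sL_Oy}\,.\tag{L2}\label{L2}
\end{gather}
We denote the operator norm of $\sS$ by $\smax$.
\end{definition}

\noindent\textbf{Upper bound.} The following argument is that of
\cite{EL24a,LL25}, written without reference to the singular value gap.

\begin{theorem}[Upper bound]\label{thm:upper}
Let Assumption~\ref{ass:1} hold, and let $\sL$ be a lift of $\sL_O$ with
$\cF\subset\ker\sL_O$. Suppose that $\ip v{\sS v}\ge\smin\norm v^2$ for
$v\in\sL(\dom(\sL_O))$, where $\smin>0$. If $\norm{P_tx}\le Ce^{-\nu t}\norm x$
for all $t\ge0$ and $x\in\cF^\perp$, with $C\ge1$ and $\nu>0$, then
\eqref{eq:upper} holds.
\end{theorem}

\begin{proof}
Let $N(t)$ be the norm of $P_t$ on $\cF^\perp$, and let $y\in\dom(\sL_O)$ be a
unit vector orthogonal to $\ker\sL_O$. Then $y,\sL y\in\cF^\perp$, and
$\smin\norm{\sL y}^2\le\cE_O(y)$ by \eqref{L2}. Using
$P_ty-y=\int_0^tP_s\sL y\ud s$ and taking the infimum over $y$, we find
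\[
 1-N(t)\le\sqrt{\lambda_O/\smin}\int_0^t\min\{1,Ce^{-\nu s}\}\ud s\,.
\]
The integral is at most $t$, and tends to $(1+\log C)/\nu$ as $t\to\infty$.
\end{proof}

\begin{remark}
This contains \cite[Theorem~3.6]{LL25}. The hypothesis there is that
$\Pi_1\sS\Pi_1$ is bounded below by $\smin$ on $\cH_O^\perp$, where $\Pi_1$
projects onto the closure of $\ran(\sL|_{\cH_O})$. It forces $\Pi_1=\id$, so
$\cH_O^\perp\subset\cF^\perp$. Thus $\cF\subset\cH_O$, and \eqref{L2} gives
$\cF\subset\ker\sL_O$.
\end{remark}

\noindent\textbf{Lower bound.} Here \cite{LL25} makes two more assumptions.

\begin{assumption}[Decomposition]\label{ass:2}
We have $\dom(\sL)\subset\dom(\sL_A)\cap\dom(\sL_S)$ and
$\sL=\sL_A+\gamma\sL_S$ on $\dom(\sL)$, where $\gamma>0$, $\sL_S$ is symmetric,
and $\sL_A$ is a lift of $\sL_O$. Write $\cE_S(x)=-\ip x{\sL_Sx}$. There is
$\lambda_S>0$ such that, for $x\in\dom(\sL)$ and $y\in\dom(\sL_O)$,
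\begin{gather}
 \sP\sL_Sx=0\,,\tag{B1}\label{B1}\\
 \lambda_S\norm{x-\sP x}^2\le\cE_S(x)\,,\tag{B2}\label{B2}\\
 \sL_A^*y=-\sL_Ay\,,\tag{B3}\label{B3}\\
 \cF=\ker\sL_O\,.\tag{B4}\label{B4}
\end{gather}
\end{assumption}

Since $\sL_A$ is dissipative,
\begin{equation}\label{eq:diss}
 0\le\gamma\cE_S(x)\le-\re\ip x{\sL x}\,,\qquad x\in\dom(\sL)\,.
\end{equation}
In particular, the seminorm $\cE_S^{1/2}$ is continuous for the graph norm of
$\sL$, so $\cE_S(x_t)$ is continuous in $t$. Now fix a period $T>0$. We call a
trajectory starting in $\cF^\perp\cap\dom(\sL)$ \emph{regular} if
$\sP x_t\in\dom(\sL_A)$ for almost every $t\in[0,T]$.

\begin{assumption}\label{ass:3}
The regular trajectories are dense among all trajectories starting in
$\cF^\perp\cap\dom(\sL)$, for the norm
$\big(\int_0^T(\norm{x_t}^2+\cE_S(x_t))\ud t\big)^{1/2}$. Moreover, there are
$K_0,K_3>0$ and $K_1,K_2\ge0$ such that, whenever $x\in\dom(\sL)$,
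$\sP x\in\dom(\sL_A)$ and $y\in\dom(\sL_O)$,
\begin{align}
 |\ip{\sL_Sx}{\sS\sL_Ay}|&\le K_0\sqrt{\cE_S(x)\cE_O(y)}\,,\tag{C0}\label{C0}\\
 |\ip{\sL_A(x-\sP x)}{\sS\sL_Ay}|
 &\le\big(K_1\norm{\sL_Oy}+K_2\sqrt{\cE_O(y)}\big)\norm{x-\sP x}\,,
 \tag{C1}\label{C1}\\
 |\ip{x-\sP x}{\sL_Ay}|&\le K_3\sqrt{\cE_S(x)\cE_O(y)}\,.\tag{C2}\label{C2}
\end{align}
\end{assumption}

The density statement is contained in conditions (c0) and (c1) of \cite{LL25},
and it is inherited by shorter periods. The three inequalities are written there
without moduli, which is equivalent because $y$ can be multiplied by a phase. We
set $m_T=\max\{1,4/(T\sqrt{\lambda_O})\}$ and
\begin{equation}\label{eq:constants}
 C_0=\frac{4K_0^2}{\lambda_O}\,,\qquad
 C_1(T)=4\bigg(K_3+\frac{m_T\sqrt{\smax}+K_1+K_2\lambda_O^{-1/2}}
 {\sqrt{\lambda_S}}\bigg)^2+\frac1{\lambda_S}\,.
\end{equation}

\begin{theorem}[Flow Poincar\'e inequality]\label{thm:flow}
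Under Assumptions~\ref{ass:1}--\ref{ass:3}, every trajectory with
$x_0\in\cF^\perp\cap\dom(\sL)$ satisfies
\begin{equation}\label{eq:flow}
 \int_0^T\norm{x_t}^2\ud t
 \le\big(\gamma^2C_0+C_1(T)\big)\int_0^T\cE_S(x_t)\ud t\,.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:flow}, after deriving the main theorem from it.

\begin{theorem}[Lower bound]\label{thm:lower}
Under Assumptions~\ref{ass:1}--\ref{ass:3}, let
$\nu=\gamma/(\gamma^2C_0+C_1(T))$. For all $x_0\in\cF^\perp$ and $t\ge0$,
\begin{equation}\label{eq:decay}
 \frac1T\int_t^{t+T}\norm{P_sx_0}^2\ud s\le e^{-2\nu t}\norm{x_0}^2\,,\qquad
 \norm{P_tx_0}\le e^{\nu T}e^{-\nu t}\norm{x_0}\,.
\end{equation}
The second bound also holds with $e^{\nu T}$ replaced by $e^{1/(2K_0K_3)}$. As a
function of $\gamma$, the rate $\nu$ has its maximum $1/(2\sqrt{C_0C_1(T)})$ at
$\gamma=\sqrt{C_1(T)/C_0}$.
\end{theorem}

\begin{proof}
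By density, we may take $x_0\in\cF^\perp\cap\dom(\sL)$. Let
$I(t)=\frac1T\int_t^{t+T}\norm{x_s}^2\ud s$. By \eqref{eq:diss}, and by
\eqref{eq:flow} for the trajectory starting at $x_t$,
\[
 I'(t)=\frac2T\int_t^{t+T}\re\ip{x_s}{\sL x_s}\ud s
 \le-\frac{2\gamma}T\int_t^{t+T}\cE_S(x_s)\ud s\le-2\nu I(t)\,.
\]
As $I(0)\le\norm{x_0}^2$, the first bound follows. The second is trivial for
$t\le T$, and follows from $\norm{x_t}^2\le I(t-T)$ for $t\ge T$. The maximum in
$\gamma$ is given by the AM--GM inequality, and it shows that
$\nu\le\sqrt{\lambda_O}/(8K_0K_3)$. Finally, replacing $T$ by
$\min\{T,4/\sqrt{\lambda_O}\}$ leaves $\nu$ unchanged and makes
$\nu T\le1/(2K_0K_3)$.
\end{proof}

\begin{remark}[Comparison with \cite{LL25}]\label{rem:compare}
In \cite[Theorems~3.8 and~3.9, Corollary~3.10]{LL25}, the two constants are
\[
 2c_3^2K_0^2\qquad\text{and}\qquad
 2\Big(K_3c_2+\lambda_S^{-1/2}\big(\sqrt{\smax}\,c_4+K_1c_1+K_2c_3\big)\Big)^2
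 +\lambda_S^{-1}\,,
\]
with $c_1,c_2=\Theta(1)$, $c_3=\Theta(T+\lambda_O^{-1/2})$ and
$c_4=\Theta(1+T^{-1}\lambda_O^{-1/2})$. Our constants \eqref{eq:constants} are
the same expressions with
\begin{equation}\label{eq:ci}
 c_1=c_2=\sqrt2\,,\qquad c_3=\sqrt{2/\lambda_O}\,,\qquad c_4=\sqrt2\,m_T\,.
\end{equation}
Inequality \eqref{eq:flow} remains true with larger constants, and then so does
\eqref{eq:decay} with the corresponding rate. Enlarging $c_3$ to
$\sqrt2\,(T+\lambda_O^{-1/2})$ thus recovers their statements, including the
bound $\nu T\le T/(4c_2c_3K_0K_3)\le1/(8K_0K_3)$ for every $T$.
\end{remark}

\subsection{Proof of the flow Poincar\'e inequality}\label{sec:flow}
We need one fact from calculus. Write $\norm{\cdot}_T$ for the norm of
$L^2(0,T)$.

\begin{lemma}\label{lem:landau}
For $u,j\in C^1([0,T])$ and $0<h\le T/2$,
\[
 \norm u_T\le\sqrt2\,\Big(\frac2h\norm j_T+\norm{j'-u}_T
 +\frac h2\norm{u'}_T\Big)\,.
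\]
\end{lemma}

\begin{proof}
For $0\le t\le T/2$, we have Taylor's formula in the form
\begin{equation}\label{eq:taylor}
 u(t)=\frac{j(t+h)-j(t)}h-\int_0^1(j'-u)(t+\theta h)\ud\theta
 -h\int_0^1(1-\theta)\,u'(t+\theta h)\ud\theta\,.
\end{equation}
Indeed, the terms containing $j$ cancel, and the others add up to
$-\int_0^1\partial_\theta[(1-\theta)u(t+\theta h)]\ud\theta$. By Minkowski's
inequality, the norm of $u$ in $L^2(0,T/2)$ is at most the expression in
parentheses. Applying this to the pair $u(T-t)$, $-j(T-t)$ gives the same bound
on $(T/2,T)$. Now add the squares.
\end{proof}

Next we write the hypotheses in coordinates. By Assumption~\ref{ass:1} and
\eqref{B4}, the space $\cH_O\cap\cF^\perp$ has an orthonormal basis $(e_k)$ with
$-\sL_Oe_k=\mu_k^2e_k$ and $\mu_k\ge\sqrt{\lambda_O}$. For a regular trajectory
$x_t$, define the scalar $C^1$ functions
\[
 u_k(t)=\ip{e_k}{x_t}\,,\qquad j_k(t)=\mu_k^{-2}\ip{\sS\sL_Ae_k}{x_t}\,.
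\]

\begin{lemma}\label{lem:moments}
Let $R=\gamma K_0\lambda_O^{-1/2}+\lambda_S^{-1/2}(K_1+K_2\lambda_O^{-1/2})$. At
almost every $t\in[0,T]$,
\begin{gather*}
 \sum_k|\mu_kj_k|^2\le\frac{\smax}{\lambda_S}\,\cE_S(x_t)\,,\qquad
 \sum_k|\mu_k^{-1}u_k'|^2\le K_3^2\,\cE_S(x_t)\,,\\
 \sum_k|j_k'-u_k|^2\le R^2\,\cE_S(x_t)\,.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $t$ with $\sP x_t\in\dom(\sL_A)$, and put $x=x_t$, $w=x-\sP x$ and
$D=\sqrt{\cE_S(x)}$. Then $\norm w\le\lambda_S^{-1/2}D$ by \eqref{B2}. It
suffices to test the three sequences against a finitely supported sequence
$(a_k)$ with $\sum_k|a_k|^2=1$.

First let $y=\sum_ka_k\mu_k^{-1}e_k$, so that $\cE_O(y)=1$. By \eqref{L1} and
\eqref{L2}, the vectors $\sL_Ay$ and $\sS\sL_Ay$ lie in $\cH_O^\perp$, and
$\norm{\sS\sL_Ay}^2\le\smax\ip{\sL_Ay}{\sS\sL_Ay}=\smax$. Hence
\[
 \Big|\sum_k\bar a_k\,\mu_kj_k\Big|=|\ip{\sS\sL_Ay}w|
 \le\sqrt{\smax/\lambda_S}\,D\,.
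\]
By \eqref{B1}, \eqref{B3} and \eqref{C2}, also
\[
 \Big|\sum_k\bar a_k\,\mu_k^{-1}u_k'\Big|=|\ip y{\sL x}|=|\ip{\sL_Ay}w|
 \le K_3D\,.
\]

Now let $y=\sum_ka_k\mu_k^{-2}e_k$, so that $\norm{\sL_Oy}=1$ and
$\cE_O(y)\le\lambda_O^{-1}$. We insert $\sL x=\sL_A\sP x+\sL_Aw+\gamma\sL_Sx$ and
apply \eqref{L2} to the first term:
\[
 \sum_k\bar a_k\,(j_k'-u_k)=\ip{\sS\sL_Ay}{\sL x}+\ip{\sL_Oy}{\sP x}
 =\ip{\sS\sL_Ay}{\sL_Aw+\gamma\sL_Sx}\,.
\]
By \eqref{C0} and \eqref{C1}, this has modulus at most $RD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Assumption~\ref{ass:3}, we may suppose that the trajectory is regular. Apply
Lemma~\ref{lem:landau} to $u_k$ and $j_k$ with $h_k=\min\{2/\mu_k,T/2\}$. Since
$2/h_k\le m_T\mu_k$ and $h_k/2\le\mu_k^{-1}$,
\[
 \norm{u_k}_T\le\sqrt2\,\Big(m_T\norm{\mu_kj_k}_T+\norm{j_k'-u_k}_T
 +\norm{\mu_k^{-1}u_k'}_T\Big)\,.
\]
We have $\norm{\sP x_t}^2=\sum_k|u_k(t)|^2$, because $x_t$ is orthogonal to
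$\cF\subset\cH_O$. Taking the $\ell^2$ norm in $k$ and using
Lemma~\ref{lem:moments}, we obtain
\[
 \int_0^T\norm{\sP x_t}^2\ud t
 \le2\Big(m_T\sqrt{\smax/\lambda_S}+R+K_3\Big)^2\int_0^T\cE_S(x_t)\ud t\,.
\]
By $2(a+b)^2\le4a^2+4b^2$ with $a=\gamma K_0\lambda_O^{-1/2}$, the constant is at
most $\gamma^2C_0+C_1(T)-\lambda_S^{-1}$. Adding the bound \eqref{B2} for
$x_t-\sP x_t$ gives \eqref{eq:flow}.
\end{proof}

\section{Extensions and Applications}\label{sec:ext}

We record two further consequences of Taylor's formula \eqref{eq:taylor}.

\subsection{Collapsed generators with continuous spectrum}
It is remarked in \cite{LL25} that the techniques of \cite{BS25} can be used to
relax the discreteness assumption. In our proof it can be dropped with no change
in the constants.

\begin{proposition}
Theorems~\ref{thm:upper}, \ref{thm:flow} and~\ref{thm:lower} remain true if
Assumption~\ref{ass:1} only requires the spectral gap $\lambda_O>0$.
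\end{proposition}

\begin{proof}
Discreteness was used only in Section~\ref{sec:flow}. Fix $q>1$ and let
$\mu_k=q^k\sqrt{\lambda_O}$ for $k\ge0$. Let $\cH_k\subset\dom(\sL_O)$ be the
spectral subspace of $\mathsf B=-\sL_O$ for $[\mu_k^2,\mu_{k+1}^2)$, so that
$\cH_O\cap\cF^\perp=\bigoplus_k\cH_k$. By \eqref{L2}, the operator
$\sS\sL_A\mathsf B^{-1}$ is bounded on $\cH_k$. We can therefore define $C^1$
functions $u_k,j_k$ with values in $\cH_k$ by
\[
 \ip a{u_k(t)}=\ip a{x_t}\,,\qquad
 \ip a{j_k(t)}=\ip{\sS\sL_A\mathsf B^{-1}a}{x_t}\,,\qquad a\in\cH_k\,.
\]
Take finitely many $a_k\in\cH_k$ with $\sum_k\norm{a_k}^2=1$. In the three
displays of the proof of Lemma~\ref{lem:moments}, use respectively
\[
 y=\sum_k\mu_k\mathsf B^{-1}a_k\,,\qquad y=\sum_k\mu_k^{-1}a_k\,,\qquad
 y=\sum_k\mathsf B^{-1}a_k\,.
\]
For these vectors, $\cE_O(y)$ is at most $1$, $q^2$ and $\lambda_O^{-1}$, and the
last one has $\norm{\sL_Oy}=1$. Hence Lemma~\ref{lem:moments} holds with norms in
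place of moduli and $qK_3$ in place of $K_3$. Lemma~\ref{lem:landau} holds, with
the same proof, for functions with values in a Hilbert space. We obtain
\eqref{eq:flow} with $qK_3$ in place of $K_3$, and let $q\downarrow1$.
\end{proof}

\subsection{Explicit solutions of the divergence equation}
The divergence lemma \cite[Lemma~3.12]{LL25} concerns the equation
$\partial_tz_t-\sL_Oy_t=x_t$, where $z_t$ and $y_t$ vanish at $t=0$ and $t=T$.
For a single mode $x_t=g(t)e_k$ with $g\in L^2(0,T)$, the transpose of
\eqref{eq:taylor} provides a solution. Let $g_+$ and $g_-$ be the restrictions of
$g$ to $(0,T/2)$ and $(T/2,T)$, extended by zero to $\mathbb R$. With $h=h_k$,
set
\[
 v(t)=\sum_\pm\int_0^1g_\pm(t\mp\theta h)\ud\theta\,,\qquad
 \zeta(t)=\sum_\pm\pm h\int_0^1(1-\theta)\,g_\pm(t\mp\theta h)\ud\theta\,.
\]
In the sense of distributions, $\zeta'=g-v$ and
$v'(t)=\sum_\pm\pm h^{-1}\big(g_\pm(t)-g_\pm(t\mp h)\big)$. Thus $v$ and $\zeta$
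lie in $H^1(\mathbb R)$. They are supported in $[0,T]$, so they vanish at both
endpoints. Since $\norm{g_+}_T+\norm{g_-}_T\le\sqrt2\,\norm g_T$,
\[
 \norm v_T\le\sqrt2\,\norm g_T\,,\qquad
 \mu_k\norm\zeta_T\le\sqrt2\,\norm g_T\,,\qquad
 \mu_k^{-1}\norm{v'}_T\le\sqrt2\,m_T\norm g_T\,.
\]
Therefore $z_t=\zeta(t)e_k$ and $y_t=\mu_k^{-2}v(t)e_k$ form a solution, of class
$H^1$ in time, that obeys the four estimates of that lemma with the constants
\eqref{eq:ci}. This explains why the two proofs lead to constants of the same
form.

\section{Concluding remarks}

We have derived the convergence theorem of \cite{LL25} from three bounds that
restate its hypotheses and from one scalar inequality. Apart from the restriction
$h\le T/2$ on the step, the observation period plays no role in the argument. We
close with two questions.
\begin{itemize}
 \item Formula \eqref{eq:taylor} has an analogue for finite differences. Can it
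 replace the divergence lemma in the discrete-time theory of \cite{Dub26}, and
 does it apply to quantum channels?
 \item Lemma~\ref{lem:moments} relies on \eqref{L1}, which the framework of
 \cite{EL26} does not impose. Can a similar argument give a flow Poincar\'e
 inequality for every period in that setting?
\end{itemize}

\end{document}
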